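# The Minimax Regret of Learning Contracts with Finitely Many Actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal repeatedly offers contracts to an agent with $n$ hidden actions and observes only which of $m$ outcomes occurs. For every fixed $m\ge3$ and $n\ge 3m$, we show that the minimax regret over $T$ rounds is
$$\widetilde\Theta\big(T^{(3m-4)/(4m-4)}\big).$$
This improves the previous $\widetilde O(T^{4/5})$ bound and shows that $\sqrt T$ regret is impossible. The lower bound holds even when only the costs are unknown. In that case we also give an efficient algorithm with regret $\widetilde O((nm)^{1/4}T^{3/4})$. When the outcome distributions are unknown, we show that $2^{\Omega(m)}$ samples are needed with four actions, and with six actions under the monotone likelihood ratio property.

## 1. Introduction

Saig, Einav and Talgam-Cohen [12] study pay-for-performance contracts for a language-model provider whose quality distributions are known but whose costs are not. They design contracts that are robust to the unknown costs, and leave learning from data as a future direction. We determine what it costs to learn an optimal contract, both under their information structure and when the principal knows neither costs nor distributions.

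### Model

We use the standard online model [9, 13, 2]. There are $m=d+1$ outcomes $0,\dots,d$, with known rewards $r\in[0,1]^m$. The agent has at most $n$ actions. Action $a$ has an outcome distribution $F_a$ and a cost $c_a\ge0$.

Given a contract $p\in[0,1]^m$, the agent maximizes $F_a\cdot p-c_a$. Ties are broken in favor of the principal, and then by a fixed order. Let $F(p)$ be the resulting distribution, and put
$$u(p)=F(p)\cdot(r-p),\qquad \mathrm{OPT}=\max_{p\in[0,1]^m}u(p).$$

In round $t$ the principal posts $p_t$ and sees only an outcome drawn from $F(p_t)$. Her regret is $T\cdot\mathrm{OPT}-\mathbb E\sum_{t\le T}u(p_t)$, where $T\ge2$. Let $R^*(n,m,T)$ be the minimax regret. Let $N^*(n,m,\varepsilon)$ be the minimax number of rounds needed to output, with probability at least $2/3$, a contract with $u\ge\mathrm{OPT}-\varepsilon$.

### Previous results

- **Unrestricted action sets.** Improving on Zhu et al. [13], Ai, Simchi-Levi and Zhong [1] proved that the minimax regret is $\widetilde\Theta(T^{m/(m+1)})$. In both papers the number of actions in the lower bound grows with $T$. Zhu et al. left open whether small action sets allow polynomial sample complexity.
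- **Finite action sets.** Bacchiocchi et al. [2] obtained regret $\widetilde O(m^nT^{4/5})$, using exploratory payments as large as $m$. We know of no previous lower bound above $\sqrt T$ for fixed $n$ and $m$.
- **Special cases.** Regret $\widetilde O(\sqrt T)$ is known for linear contracts with few actions [3], and for two actions with known distributions [10]. Regret $\widetilde O(\mathrm{poly}(n,m)T^{3/4})$ is known when the only uncertainty is a scalar cost multiplier with bounded density [4].
- **Regular instances.** Chen et al. [5] obtained polynomial sample complexity under stochastic dominance together with a concavity assumption. Dütting, Feldman and Talgam-Cohen [6] ask whether the monotone likelihood ratio property (MLRP) also avoids exponential complexity. MLRP means that $F_{a,i}/F_{b,i}$ is nondecreasing in $i$ whenever $c_a\ge c_b$.

### New results

**Theorem 1 (the minimax rate).** Let $\beta=4-4/m$, so that $1-1/\beta=\frac{3m-4}{4m-4}$.

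1. For all $n$ and all $m\ge2$,
$$R^*(n,m,T)\le C_{n,m}T^{1-1/\beta}\log^{m+3}T,\qquad N^*(n,m,\varepsilon)=\widetilde O_{n,m}(\varepsilon^{-\beta}).$$
2. For $m\ge3$, $n\ge3m$, all large $T$ and all small $\varepsilon$,
$$R^*(n,m,T)\ge c_mT^{1-1/\beta},\qquad N^*(n,m,\varepsilon)\ge c_m\varepsilon^{-\beta}.$$
These lower bounds hold even if all the distributions $F_a$ are known.

| Outcomes $m$ | 3 | 4 | 5 | $\to\infty$ |
|---|---|---|---|---|
| Best previous exponent of $T$ | 3/4 | 4/5 | 4/5 | 4/5 |
| True exponent | 5/8 | 2/3 | 11/16 | 3/4 |

The upper bound also covers agents drawn independently from $k$ types, since such a population behaves like one agent with $n^k$ actions.

Knowing the distributions does not change the exponent. The next two theorems show that it changes the dependence on $m$ from exponential to polynomial.

**Theorem 2 (unknown costs).** Suppose the principal has a list of $k$ distributions that contains $F(p^*)$ for some optimal contract $p^*$. There is an algorithm using $O(m+k)$ operations per round with regret
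$$O\big((k(m+\ln T))^{1/4}\,T^{3/4}\big).$$

With known distributions we may take $k=n$. By Theorem 1, no exponent below $3/4$ works for all $n$ and $m$.

**Theorem 3 (unknown distributions).** Finding a $\Delta$-optimal contract with probability $2/3$ requires $2^{\Omega(m)}$ rounds in each of the following cases.

- (a) There are four actions, and $\Delta=2^{-13}$.
- (b) There are six actions, MLRP holds, and $\Delta=2^{-13}/\sqrt m$.
- (c) There are at most $4m$ actions, $\Delta=2^{-13}/\sqrt m$, and the learner may post arbitrarily large nonnegative payments.

Part (b) answers the question of [6] in the negative: MLRP does not give sample complexity $\mathrm{poly}(m,1/\varepsilon)$. Part (c) shows that the exponential dependence on $n$ in [2] is necessary.

All our hard instances have nondecreasing rewards, $r_0=0$, costs in $[0,1]$, and a free *null action* that always produces outcome $0$.

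### Where the exponent comes from

The principal's profit is, up to a known term, a directional derivative of the agent's value function. A profit gain of $\varepsilon$ corresponds to a change of about $\varepsilon^2$ in that function. With finitely many actions, the function can be learned to accuracy $\gamma$ from about $\gamma^{-2}$ samples. Convexity then forces any hidden gain to persist over a region of relative width $w=\varepsilon^2/\gamma$.

Of the $m$ payment directions, one does not affect incentives and one can be handled by bisection. The total cost is therefore about
$$\gamma^{-2}+\varepsilon^{-2}w^{-(m-2)},$$
whose minimum is of order $\varepsilon^{-\beta}$. To get the regret bound, we must also take all these measurements at nearly optimal contracts.

We borrow several ideas. Moving a contract toward $r$ to make it robust is standard [7, 13]. Payment-difference coordinates appear in [1], as does a confidence-bound rule for choosing among copies of a stochastic iteration. Probing vertices to find new linear pieces follows [8, 2]. Using gradient descent to induce a target response follows [11].

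## 2. An optimistic utility

Adding a constant to all payments does not change the agent's choice. We therefore use the coordinates $x_i=(r_i-p_i)-(r_0-p_0)$ for $1\le i\le d$. By convention, the $0$-th coordinate of any vector in $\mathbb R^d$ is $0$. The vector $x$ ranges over the polytope
$$X=\{x\in\mathbb R^d:\ |(r_i-x_i)-(r_j-x_j)|\le1\ \text{ for } 0\le i,j\le d\}.$$
We have $0\in X$, and $\|x\|_\infty\le2$ on $X$.

Put $\psi(x)=\min_{0\le i\le d}(r_i-x_i)$. The cheapest contract with coordinates $x$ is $p_i=r_i-x_i-\psi(x)$. To *post $x$* means to post this contract.

Let $f_a=(F_{a,1},\dots,F_{a,d})$ and $W_a=F_a\cdot r-c_a$. The agent minimizes $\ell_a(x)=f_a\cdot x-W_a$. Let $f(x)$ be the vector $f_a$ of the chosen action, and let $h=\min_a\ell_a$. Then
$$u(x)=f(x)\cdot x+\psi(x),\qquad \mathrm{OPT}=\max_Xu .$$
Both $h$ and $\psi$ are concave and $1$-Lipschitz in $\|\cdot\|_\infty$. The vector $f(x)$ is a supergradient of $h$ at $x$, so
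$$h(y)-h(z)=\int_0^1f(z+t(y-z))\cdot(y-z)\,dt. \tag{1}$$
If we post $x$ and see outcome $\omega$, then $v_\omega$ is an unbiased estimate of $f(x)\cdot v$ for any $v\in\mathbb R^d$.

Define $g_x(s)=\psi(x)+f((1-s)x)\cdot x$. For $0<\lambda\le1$, define the *optimistic utility*
$$U_\lambda(x)=\psi(x)+\frac{h(x)-h((1-\lambda)x)}{\lambda}=\frac1\lambda\int_0^\lambda g_x(s)\,ds .$$
By concavity of $h$, the function $g_x$ is nondecreasing. Also
$$|g_x(s)-u((1-s)x)|\le|\psi(x)-\psi((1-s)x)|+s\|x\|_\infty\le4s. \tag{2}$$

Call a set *simple* if it is a union of at most $n$ polytopes, each obtained from $X$ by adding at most $nm$ linear inequalities.

**Lemma 4.** Let $x\in X$ and $0<\mu\le\lambda\le1$.

- (a) $u(x)\le U_\mu(x)\le U_\lambda(x)\le\mathrm{OPT}+2\lambda$.
- (b) Every set $\{U_\lambda\ge\tau\}\subseteq X$ is simple.
- (c) If $U_\lambda(x)\ge\mathrm{OPT}-16\lambda$, then $u((1-\lambda)x)\ge\mathrm{OPT}-20\lambda$, and for every interval $J\subseteq[0,\lambda]$,
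$$\Big|\int_J(g_x(s)-\mathrm{OPT})\,ds\Big|\le20\lambda^2. \tag{3}$$

*Proof.* (a) We have $g_x(0)=u(x)$, the function $g_x$ is nondecreasing, and $g_x(s)\le\mathrm{OPT}+4s$ by (2).

(b) This follows from
$$\lambda U_\lambda(x)=\max_b\min_{a,i}\big[\lambda(r_i-x_i)+\ell_a(x)-\ell_b((1-\lambda)x)\big].$$

(c) By (2), $u((1-\lambda)x)\ge g_x(\lambda)-4\lambda\ge U_\lambda(x)-4\lambda$. The function $\mathrm{OPT}+4\lambda-g_x$ is nonnegative on $[0,\lambda]$ and has integral at most $20\lambda^2$. So its integral over $J$ lies in $[0,20\lambda^2]$, which gives (3). ∎

## 3. The upper bound in Theorem 1

In this section, implied constants depend on $n$ and $m$. An *estimate to precision $\zeta$* is an average of $O(\zeta^{-2}\log T)$ fresh, independent, bounded observations. By Hoeffding's inequality it is *accurate*, meaning within $\zeta$ of its mean, with probability at least $1-T^{-2}$.

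**Proposition 5.** Let $\lambda\le1/8$ and $\mu=\lambda/2$. Let $A$ be a known simple set on which $U_\lambda\ge\mathrm{OPT}-16\lambda$. There is a procedure whose expected regret in each round is at most $41\lambda$. As long as its estimates are accurate, it uses
$$O\big(\lambda^{-\beta}\log^{m+2}(1/\lambda)\log T\big)$$
rounds and returns a function $\widehat U$ with $|\widehat U-U_\mu|\le\mu$ on all of $A$.

We prove this in four steps, with
$$\gamma=\lambda^{2-2/m}\ge\lambda^2,\qquad w=\frac{\mu^2}{368\gamma}=\Theta(\lambda^{2/m}).$$

### Step 1: a coarse piecewise linear fit

Let $K$ be one of the nonempty polytopes forming $A$, and fix $x^\circ\in K$. On $K$ define
$$\tilde\ell_a(x)=\ell_a((1-\lambda)x)-h((1-\lambda)x^\circ),\qquad \tilde h=\min_a\tilde\ell_a.$$

A *probe* at $x\in K$ has two parts.

- Estimate $\tilde h(x)$ using (1), by posting uniformly random points of the segment from $(1-\lambda)x^\circ$ to $(1-\lambda)x$.
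- Estimate $f((1-\lambda)x)$ by posting $(1-\lambda)x$.

With $O(\gamma^{-2}\log T)$ rounds, a probe yields an affine function $\hat\ell$ with $|\hat\ell-\tilde\ell_a|\le\gamma$ on $K$, for some action $a$ with $\tilde\ell_a(x)=\tilde h(x)$. Every posted point lies in $(1-\lambda)K$, so it has regret at most $20\lambda$ by Lemma 4(c).

Keep a list of affine functions, starting with the result of one probe. Let $\hat h$ be their minimum. The *cell* of a listed function is the polytope in $K$ on which it equals $\hat h$. Probe every vertex $x$ of every cell. If a probe returns $\hat\ell$ with $\hat\ell(x)<\hat h(x)-2\gamma$, add $\hat\ell$ to the list and start a new pass. If no probe in a pass does so, stop.

Two approximations of the same $\tilde\ell_a$ differ by at most $2\gamma$, so each added function comes from a new action. Hence there are at most $n$ passes and $O(1)$ probes.

At termination, consider the cell of a listed function $\hat\ell$. We have $\tilde h\ge\hat\ell-3\gamma$ at its vertices, and so throughout the cell by concavity. We also have $\tilde h\le\hat\ell+\gamma$ on $K$.

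Intersect the cells with the $m$ regions on which $\psi$ is affine, and triangulate. Doing this for every $K$ writes $A$ as a union of $O(1)$ known simplices, possibly of lower dimension. On each such simplex $S$, the function $\psi$ is affine, and there is an affine function $\alpha$ with
$$|h((1-\lambda)x)-\alpha(x)|\le3\gamma\qquad(x\in S).$$

### Step 2: the optimistic utility varies slowly on each simplex

Fix $S$. For $s\in\{0,\mu\}$ define, for the analysis only,
$$\phi_s(x)=h((1-s)x)-\alpha(x)-(\lambda-s)(\mathrm{OPT}-\psi(x)).$$
This function is concave on $S$. By (1) it equals
$$h((1-\lambda)x)-\alpha(x)+\int_s^\lambda(g_x(t)-\mathrm{OPT})\,dt,$$
so (3) gives $|\phi_s|\le3\gamma+20\lambda^2\le23\gamma$ on $S$. Moreover,
$$U_\mu=\mathrm{OPT}+(\phi_0-\phi_\mu)/\mu .$$

Let $\xi(x)$ be the barycentric coordinates of $x$ in $S$. Call $x,x'\in S$ *close* if $\xi(x')\ge(1-w)\xi(x)$ and $\xi(x)\ge(1-w)\xi(x')$ coordinatewise. In that case $x'=(1-w)x+wz$ for some $z\in S$, and concavity gives $\phi_s(x')\ge\phi_s(x)-46w\gamma$. The same holds with $x$ and $x'$ exchanged. So close points satisfy
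$$|U_\mu(x)-U_\mu(x')|\le92w\gamma/\mu=\mu/4. \tag{4}$$

### Step 3: reduction to few rays

**Claim.** For $0<\delta<1/2$, there are $O(w^{-(d-1)}\log^m(1/\delta))$ rays from the origin such that every $x\in S$ with all $\xi_i(x)\ge\delta$ is close to a point of $S$ on one of these rays.

*Proof.* Such points are covered by $O(\log^m(1/\delta))$ boxes
$$Q=\{x\in S:\ b_i\le\xi_i(x)\le2b_i\text{ for all }i\},$$
where each $b_i\in[\delta/2,1]$ is a power of two.

Fix $Q$. On the affine hull of $S$, use the norm $\|x-x'\|_b=\max_i|\xi_i(x)-\xi_i(x')|/b_i$. Then $Q$ has diameter at most $1$. If $x\in Q$ and $\|x-x'\|_b\le w$, then $|\xi_i(x')-\xi_i(x)|\le w\,\xi_i(x)$ for all $i$. Thus $x'$ lies in $S$ and is close to $x$.

A set of diameter at most $1$ and dimension at most $d-1$ has a $w$-net of size at most $(3/w)^{d-1}$. If $\dim Q<d$, take the rays through such a net of $Q$.

If $\dim Q=d$, take the rays through such nets of its at most $2m$ facets. Every $x\in Q$ can be written as $ty$ with $y\in\partial Q$ and $t\in[0,1]$. If $y'$ is a net point within $w$ of $y$, then $\|x-ty'\|_b\le tw\le w$. ∎

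Apply the claim with $\delta=\kappa/m$, where $\kappa=\mu^2/48$. Given any $x\in S$, move it a fraction $\kappa$ of the way to the centroid of $S$. All its barycentric coordinates are then at least $\delta$. Since $U_\mu$ is $(3/\mu)$-Lipschitz and $X$ has diameter at most $4$, this move changes $U_\mu$ by at most $\mu/4$.

Together with (4), this assigns to every $x\in S$ a known point $x'\in S$, on one of the rays, with
$$|U_\mu(x)-U_\mu(x')|\le\mu/2. \tag{5}$$

### Step 4: learning along a ray

We estimate $U_\mu$ to within $\mu/2$ on the intersection of $S$ with a ray. Where $\|x\|_\infty\le\mu/2$, the value $\psi(x)$ is already such an estimate. The rest of the intersection is a union of $O(\log(1/\lambda))$ segments $\{tv:t_0\le t\le1\}\subseteq S$ with $t_0\ge1/2$.

On one such segment, put
$$G(t)=\frac{U_\mu(tv)-\psi(tv)}{t}=\frac{h(tv)-h((1-\mu)tv)}{\mu t}.$$
To sample $G(t)$, post $(1-s)tv$ with $s$ uniform in $[0,\mu]$, and record $v_\omega$. By (2) and (3), the expected regret of this round is at most $20\lambda^2/\mu+2\mu=41\lambda$.

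The value $G(t)$ is a chord slope of the concave function $t\mapsto h(tv)$. Hence $G$ is nonincreasing. It is also $O(1/\mu)$-Lipschitz on $[t_0,1]$.

We show that the total decrease of $G$ is $O(\lambda)$. The function $t\mapsto h(tv)$ has at most $n-1$ breakpoints $b$, and $G$ is locally constant outside the windows $[b,b+\mu]$. By (3), on $[t_0,1]$ we have
$$G(t)=\frac{\mathrm{OPT}-\psi(tv)}{t}+O(\lambda),$$
and the first term is $O(1)$-Lipschitz. So $G$ decreases by $O(\lambda)$ in each window, and by $O(\lambda)$ in total.

Now bisect, starting from $[t_0,1]$. For an interval $[a,b]$, estimate $G(a)$ and $G(b)$ to precision $\mu/16$. Split the interval in half if $\widehat G(a)-\widehat G(b)>\mu/4$.

On a split interval, $G$ decreases by at least $\mu/8$. Hence $O(1)$ intervals are split at each depth, and the depth is $O(\log(1/\lambda))$ by the Lipschitz bound. On an unsplit interval, $G$ decreases by at most $3\mu/8$, so $|\widehat G(a)-G(t)|\le7\mu/16$ throughout it. There, $\psi(tv)+t\widehat G(a)$ estimates $U_\mu(tv)$ to within $\mu/2$.

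For $x\in A$, choose a simplex containing $x$, and let $\widehat U(x)$ be the estimate at the point $x'$ of (5). Then $|\widehat U-U_\mu|\le\mu$ on $A$. The number of rounds is
$$O\Big(\big[\gamma^{-2}+w^{-(m-2)}\lambda^{-2}\log^{m+2}(1/\lambda)\big]\log T\Big).$$
Both $\gamma^{-2}$ and $w^{-(m-2)}\lambda^{-2}$ are $O(\lambda^{-\beta})$. This proves Proposition 5. ∎

### The algorithm

Run stages $\lambda=1/8,1/16,\dots$ until the $T$ rounds are used. As long as the estimates are accurate, stage $\lambda$ will begin with a simple set $A$ such that
$$\{U_\lambda\ge\mathrm{OPT}-8\lambda\}\subseteq A\subseteq\{U_\lambda\ge\mathrm{OPT}-16\lambda\}. \tag{6}$$
Initially $A=X$ works, because $|u|\le1$.

In stage $\lambda$, run Proposition 5 and put $\hat u=\sup_A\widehat U$. By Lemma 4(a), the set $A$ contains an optimal point, and
$$\mathrm{OPT}-\mu\le\hat u\le\mathrm{OPT}+3\mu.$$
For the next stage, choose any simple set $A'$ with
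$$\{x\in A:\widehat U(x)\ge\hat u-12\mu\}\subseteq A'\subseteq\{x\in A:\widehat U(x)\ge\hat u-14\mu\}.$$
If inaccurate estimates make some step impossible, post a fixed contract from then on.

*Such a set exists.* The set $\{U_\mu\ge\hat u-13\mu\}$ is simple by Lemma 4(b). On it, $U_\lambda\ge U_\mu\ge\mathrm{OPT}-7\lambda$, so it lies in $A$ by (6). It satisfies both inclusions because $|\widehat U-U_\mu|\le\mu$.

*Any such set satisfies (6) at scale $\mu$.* If $U_\mu(x)\ge\mathrm{OPT}-8\mu$, then $x\in A$ and $\widehat U(x)\ge\mathrm{OPT}-9\mu\ge\hat u-12\mu$, so $x\in A'$. Conversely, on $A'$ we have $U_\mu\ge\hat u-15\mu\ge\mathrm{OPT}-16\mu$.

*Regret.* Some estimate is inaccurate with probability at most $1/T$, and this contributes at most $2$ to the regret. Until that happens, each round of stage $\lambda$ has conditional expected regret at most $41\lambda$.

Put $\lambda_*=T^{-1/\beta}$. The stages with $\lambda<\lambda_*$ contribute at most $41\lambda_*T$. Since $\beta\ge2$, the other stages contribute a geometric sum
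$$\sum_{\lambda\ge\lambda_*}O(\lambda^{1-\beta}\log^{m+3}T)=O(T^{1-1/\beta}\log^{m+3}T).$$

*Sample complexity.* A horizon of $\widetilde O(\varepsilon^{-\beta})$ suffices to reach a stage with $20\lambda\le\varepsilon$. Output $(1-\lambda)x$ for any $x\in A$, and apply Lemma 4(c). This proves part 1 of Theorem 1. ∎

## 4. The lower bound in Theorem 1

Here constants depend only on $m\ge3$. Let $r=(0,1,\dots,1)$. For a contract $p$, define
$$q_i=p_i-p_0\ \ (1\le i\le d),\qquad s=\frac1d\sum_iq_i,\qquad y=q-s\mathbf 1.$$
Then $\|y\|_\infty\le1$ and $\sum_i y_i=0$.

We identify an action with the affine function $f\cdot q-c$, where $f$ lists the probabilities of outcomes $1,\dots,d$ and $c$ is the cost. The agent picks the largest such function, and the principal gets $f\cdot(\mathbf 1-q)-p_0$.

### The instances

Let $\varepsilon>0$ be small. Put $w=\varepsilon^{2/m}$ and $\gamma=\varepsilon^2/(2w)$. Since $m\ge3$, we have $\gamma=o(\varepsilon)$.

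The *reference instance* has the four actions
$$0,\qquad L=\frac s8,\qquad M=\frac s2-\frac3{16},\qquad H=M+\varepsilon\Big(s-\frac12-\varepsilon\Big).$$
The agent chooses them on $s<0$, $\ 0\le s<\frac12$, $\ \frac12\le s<\frac12+\varepsilon$ and $s\ge\frac12+\varepsilon$, respectively. In each case the principal gets at most $1/4$.

Let
$$\Theta=\Big\{\theta\in(2dw\,\mathbb Z)^d:\ \sum_i\theta_i=0,\ \|\theta\|_\infty\le\tfrac14\Big\}.$$
Then $|\Theta|=\Omega(w^{-(m-2)})$. For $\theta\in\Theta$ and $1\le i\le d$, put
$$\pi_i=\gamma(y_i-\theta_i+8s-2).$$
*Instance $\theta$* has the following $3d+3=3m$ actions:
$$0,\quad L,\quad L+\pi_i,\quad M+\pi_i,\quad H+\pi_i,\quad B=H+\gamma(w+8s-2).$$

The gradient of $\pi_i$ with respect to $q$ is $\gamma(e_i+\frac7d\mathbf 1)$. So the outcome distributions do not depend on $\theta$, and we may give them to the learner. For small $\varepsilon$, all costs lie in $[0,1]$, and every non-null action gives every outcome probability at least $1/(8d)$.

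Let $\rho=\max_i(y_i-\theta_i)\ge0$, and let $E_\theta=\{p:\rho\le w\}$. The entries of $y-\theta$ sum to zero, so $\|y-\theta\|_\infty<dw$ on $E_\theta$. Hence the sets $E_\theta$ are pairwise disjoint.

### Best responses in instance $\theta$

**(i) If $B$ is chosen, then $p\in E_\theta$ and $s\ge(1+\varepsilon)/2$.** Comparing $B$ with the actions $H+\pi_i$ gives $\rho\le w$. Comparing it with the actions $M+\pi_i$ gives $\varepsilon(s-\frac12-\varepsilon)+\gamma w\ge0$, and $\gamma w=\varepsilon^2/2$.

**(ii) If $B$ is not chosen, the agent chooses the reference action, possibly plus some $\pi_i$.** We check three ranges.

- For $s\le0$, every $\pi_i$ is negative, and the choice is exactly the reference choice.
- For $0<s<\frac12$, we have $L>\max(0,M,H)$. So the choice is $L$ or some $L+\pi_i$.
- For $s\ge\frac12$, we have $\max_i\pi_i>0$. So the choice is $Z+\pi_i$ with $Z\in\{L,M,H\}$. Both players' payoffs are additive in $Z$ and $\pi_i$, so $Z$ is the reference choice, also at ties.

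In case (ii), a term $\pi_i$ occurs only for $s>0$. It adds $\gamma(1-q_i+7(1-s))\le9\gamma$ to the principal's payoff. Thus $u\le\frac14+9\gamma$ outside $E_\theta$.

Now take the feasible contract with $p_0=0$, $y=\theta$ and $s=(1+\varepsilon)/2$. There $B=M+\pi_i$ for every $i$, and $B$ is a best response. Therefore
$$\mathrm{OPT}\ge\Big(\frac12+\varepsilon\Big)\frac{1-\varepsilon}2=\frac14+\frac\varepsilon4-\frac{\varepsilon^2}2 .$$
For small $\varepsilon$, every contract outside $E_\theta$ thus has regret greater than $\varepsilon/8$.

### Information

Fix a learner. Let $\mathbb P_{\rm ref}$ and $\mathbb P_\theta$ be the laws of its $T$-round transcript, including its output $\hat p$. Let $N_\theta$ count the rounds with $p_t\in E_\theta$.

By (i) and (ii), the outcome distributions of the two instances at $p$ are either identical, or both bounded below and at distance $O(\gamma+\varepsilon\mathbf 1\{p\in E_\theta\})$. The chain rule and the inequality $\mathrm{KL}\le\chi^2$ give
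$$\mathrm{KL}(\mathbb P_{\rm ref}\,\|\,\mathbb P_\theta)=O\big(T\gamma^2+\varepsilon^2\,\mathbb E_{\rm ref}N_\theta\big).$$

By disjointness, some $\theta$ satisfies
$$\mathbb E_{\rm ref}N_\theta/T+\mathbb P_{\rm ref}(\hat p\in E_\theta)\le2/|\Theta|\le1/4.$$
For this $\theta$, the divergence is $O(T\gamma^2+T\varepsilon^2w^{m-2})=O(T\varepsilon^\beta)$.

Suppose $T\le c\,\varepsilon^{-\beta}$ for a small enough constant $c$. Pinsker's inequality then bounds the total variation distance by $1/4$. Hence
$$\mathbb P_\theta(\hat p\in E_\theta)\le\tfrac12,\qquad \mathbb E_\theta N_\theta\le T/2 .$$
The first inequality gives $N^*(3m,m,\varepsilon/8)>c\,\varepsilon^{-\beta}$. The second gives regret at least $\varepsilon T/16$. Taking $\varepsilon=(c/T)^{1/\beta}$ completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Put $\Lambda=m+\ln T$ and $\eta=(k\Lambda/T)^{1/4}$. We may assume $\eta\le1$, since otherwise the bound is trivial.

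For each listed distribution $D$, keep one copy of the following iteration. Start at $p_1=0$. On the copy's $t$-th call, post $p_t$, observe $\omega_t$, and set
$$g_t=e_{\omega_t}-(1-\eta)D,\qquad p_{t+1}=\Pi_{[0,1]^m}\Big(p_t-\sqrt{\tfrac m{2t}}\;g_t\Big),$$
where $\Pi$ is Euclidean projection.

Let $Y_t=\sum_{s\le t}(r-p_s)_{\omega_s}$ be the copy's realized profit. Its *index* after $t$ calls is $Y_t/t+8\sqrt{\Lambda/t}/\eta$, and is $+\infty$ if $t=0$. In each round, call a copy with the largest index.

The cube has diameter $\sqrt m$, and $\|g_t\|_2\le\sqrt2$. The standard bound for online gradient descent [14] therefore gives, for every $t$ and every $z\in[0,1]^m$,
$$\sum_{s\le t}g_s\cdot(p_s-z)\le3\sqrt{mt}. \tag{7}$$

Consider the copy with $D=F(p^*)$. Taking $z=r$ in (7) gives
$$Y_t\ge(1-\eta)\sum_{s\le t}D\cdot(r-p_s)-3\sqrt{mt}. \tag{8}$$
Taking $z=p^*$ gives
$$\sum_{s\le t}(e_{\omega_s}-D)\cdot(p_s-p^*)+\eta\sum_{s\le t}D\cdot(p_s-p^*)\le3\sqrt{mt}.$$

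A term of the first sum has conditional mean $(F(p_s)-F(p^*))\cdot(p_s-p^*)$. This is nonnegative, as one sees by adding the agent's optimality conditions at $p_s$ and $p^*$. Given the past, the term lies in an interval of length $2$. By the Azuma–Hoeffding inequality, with probability at least $1-1/T$ the first sum is at least $-2\sqrt{t\ln T}$ for all $t\le T$.

On this event, $\sum_{s\le t}D\cdot(r-p_s)\ge t\,\mathrm{OPT}-5\sqrt{\Lambda t}/\eta$. Then (8) gives
$$Y_t\ge t(\mathrm{OPT}-\eta)-8\sqrt{\Lambda t}/\eta. \tag{9}$$
So this copy always has index at least $\mathrm{OPT}-\eta$. Hence every copy that is called satisfies (9) just before its last call.

Summing over the copies and using Cauchy–Schwarz, the realized regret is at most
$$\eta T+8\sqrt{k\Lambda T}/\eta+2k=O\big((k\Lambda)^{1/4}T^{3/4}\big).$$
The failure event adds at most $2$ to the expectation. ∎

## 6. Proof of Theorem 3

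Let $d\ge4$ and $r=(0,\frac12,\dots,\frac12)$. As in Section 2, put $x_i=\frac12-p_i+p_0$, and describe an action by a pair $(f,W)$. Its cost is $\frac12\|f\|_1-W$. The agent maximizes $W-f\cdot x$, and the principal gets $f\cdot x-p_0$. The null action is $(0,0)$.

### The instances

Put $\tau=1/64$ and $\bar f=\frac1{2d}\mathbf 1$. Choose $\varepsilon$ and a symmetric set $V\subset\mathbb R^d$ as follows.

- (a) $\varepsilon=1/32$ and $V=\{0\}$.
- (b) $\varepsilon=1/(32\sqrt d)$ and $V=\{\pm v\}$, where $v_i=i/(4d^2)$.
- (c) $\varepsilon=1/(32\sqrt d)$ and $V=\{\pm\frac{\varepsilon^2}{16}(e_i-\frac1d\mathbf 1):1\le i\le d\}$.

The *base actions* are the null action and, for each $v\in V$,
$$M_v=(\bar f+v,\ \tau),\qquad H_v=\Big((1+2\varepsilon)(\bar f+v),\ \tau+\frac{2\varepsilon\tau}{1+2\varepsilon}\Big).$$

Let $\sigma\in\mathbb R^d$ consist of $\lfloor d/4\rfloor$ consecutive blocks $\pm(1,-1,-1,1)$, with independent uniform signs, followed by zeros. Then $\sum_i\sigma_i=\sum_i i\sigma_i=0$ and $d/2\le\|\sigma\|_2^2\le d$. Add one *hidden action*
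$$B_\sigma=\Big((1+\varepsilon)\bar f+\frac{\varepsilon^2}d\sigma,\ \ \tau+\frac{\varepsilon\tau}{1+2\varepsilon}-\frac{\varepsilon^2}{16}\Big).$$

The numbers of actions in the three cases are $4$, $6$ and $4m-2$. For every non-null action, the entries of $f$ lie in $[\frac1{4d},\frac7{8d}]$ and $0<W<2\tau$. So the distributions are valid and the costs lie in $[0,1]$.

### Base actions yield at most $\tau$

The null action yields at most $0$. If $M_v$ is chosen, comparison with the null action gives $(\bar f+v)\cdot x\le\tau$. If $H_v$ is chosen, comparison with $M_v$ gives $(1+2\varepsilon)(\bar f+v)\cdot x\le\tau$. Since $p_0\ge0$, the principal gets at most $\tau$ in both cases.

### The hidden action can yield more

Let
$$x_i=\frac{4\tau(2d+1-3i)}{d-1}-\frac{\sigma_i}4 .$$
Direct summation gives $\bar f\cdot x=\tau$, $\ \sum_iix_i=0$ and $\sigma\cdot x=-\|\sigma\|_2^2/4$. Both $\|x\|_\infty$ and $\|x-2\tau\mathbf 1\|_\infty$ are at most $3/8$. Hence $p_0=0$, $p_i=\frac12-x_i$ is a contract in $[0,1]^m$, and in all three cases $|v\cdot x|\le3\varepsilon^2/128$ for every $v\in V$.

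At this contract, each base action gives the agent at most $(1+2\varepsilon)\cdot3\varepsilon^2/128<\varepsilon^2/32$. The hidden action gives the agent at least
$$-2\varepsilon^2\tau-\frac{\varepsilon^2}{16}+\frac{\varepsilon^2}8=\frac{\varepsilon^2}{32}.$$
So the hidden action is chosen, and
$$\mathrm{OPT}\ge(1+\varepsilon)\tau-\varepsilon^2/4\ge\tau+\varepsilon/128>\tau+\Delta.$$
Every $\Delta$-optimal contract must therefore induce $B_\sigma$.

### The hidden action is hard to trigger

Suppose $B_\sigma$ is a best response at $x$. Comparing it with the average of $M_v$ and $H_v$ for each $v\in V$, and using $V=-V$, gives
$$-\frac{\varepsilon^2}d\,\sigma\cdot x\ge\frac{\varepsilon^2}{16}+\max_{v\in V}|v\cdot x| .$$
Let $y=x-(\frac1d\sum_ix_i)\mathbf 1$. In cases (a) and (b), payments lie in $[0,1]$, so $\|y\|_\infty\le1$. In case (c), the maximum above equals $\varepsilon^2\|y\|_\infty/16$. In all cases,
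$$-\sigma\cdot y\ge\frac d{16}\max(1,\|y\|_\infty).$$
For fixed $y$, the quantity $\sigma\cdot y$ is a sum of at most $d/4$ independent symmetric terms, each bounded by $4\|y\|_\infty$. By Hoeffding's inequality, the last display holds with probability at most $e^{-d/2048}$.

Run an $N$-round learner against the base actions alone. Its $N$ posted contracts and its output are independent of $\sigma$. This run can be coupled with the true run so that they agree unless $B_\sigma$ is a best response to one of these contracts.

Averaged over $\sigma$, the learner therefore succeeds with probability at most $(N+1)e^{-d/2048}$. So $N=2^{\Omega(m)}$.

### MLRP in case (b)

Order the actions as
$$\text{null},\quad M_{-v},\quad H_{-v},\quad B_\sigma,\quad M_v,\quad H_v.$$
It suffices to check that, for each consecutive pair, the cost increases and the likelihood ratio is nondecreasing. For the first pair this is immediate.

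From $M_{\pm v}$ to $H_{\pm v}$, the likelihood ratio is below $1$ at outcome $0$ and equals $1+2\varepsilon$ elsewhere. The cost rises by at least $\varepsilon/4-2\varepsilon\tau>0$.

It remains to compare $H_{-v}$, $B_\sigma$ and $M_v$. Their values of $2d\,f_i$ are, respectively,
$$(1+2\varepsilon)\Big(1-\frac i{2d}\Big),\qquad 1+\varepsilon+2\varepsilon^2\sigma_i,\qquad 1+\frac i{2d}.$$
When $i$ increases by one, the logarithm of the first falls by at least $1/(3d)$, and that of the third rises by at least $1/(3d)$. The logarithm of the second changes by at most $4\varepsilon^2<1/(3d)$. So both likelihood ratios increase on $i\ge1$.

Since $\varepsilon\le1/64$, both ratios exceed $0.9$ at outcome $1$. The three probabilities of outcome $0$ are above $0.61$, in $[0.49,0.5]$, and below $0.38$, respectively. So both ratios are below $0.9$ at outcome $0$.

Finally, at each of these two steps $\|f\|_1$ rises by more than $0.1$, while $W$ changes by less than $2\tau$. So the costs increase, and MLRP holds. ∎

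## 7. What remains open

For $n<3m$, the upper bound of Theorem 1 still holds, but we do not determine the exact exponent. Theorem 1 is also information-theoretic: we have not optimized its prefactor or bounded the running time of its algorithm.
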